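\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\rmH}{\mathrm{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

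\begin{document}

\title[Twisted Serre relations and nilpotent groups]{Twisted Serre relations and a conjecture \\ of Freedman, Hain and Teichner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Freedman, R.~Hain and P.~Teichner conjectured that no nilpotent group $G$ with rational Betti numbers $\beta_1(G)=\beta_2(G)=2$ has a quotient $G/\gamma_4G$ which is free nilpotent of class $3$. We disprove this conjecture by constructing torsion-free counterexamples of Hirsch length $3m+8$ for every $m\geq2$ (cf. Thm.~\ref{thm:main}). They are obtained by adding a term of higher order to one of the Serre relations of type $A_1^{(1)}$. We also show that $14$ is the least Hirsch length of a counterexample, and that a generic pair of relations of depth $4$ yields one (cf. Thm.~\ref{thm:generic}). Finally, for all large primes $p$ we construct finite $p$-groups with two generators and two pro-$p$ relations of depth $4$, the largest depth allowed by the Golod-Shafarevich inequality (cf. Thm.~\ref{thm:p}).
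\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finitely generated group $G$, let $\gamma_nG$ denote the $n$-th term of the lower central series, and put $\beta_i(G)=\dim\rmH_i(G,\Q)$. A.~Lubotzky and A.~Magid showed that a finitely generated nilpotent group of Hirsch length $h(G)>2$ satisfies $\beta_2(G)>\beta_1(G)^2/4$ (see \cite{LM}). In 1997, M.~Freedman, R.~Hain and P.~Teichner refined this bound (see \cite{FHT}). If the relations of $G$ have {\sl depth} at least $r$, i.e., if $G/\gamma_rG$ is rationally free nilpotent of class $r-1$, then
\begin{equation}\label{eq:FHT}
\beta_2(G)>\frac{(r-1)^{r-1}}{r^r}\,\beta_1(G)^r.
\end{equation}

The inequality is most restrictive in the {\sl balanced} case $\beta_2(G)=\beta_1(G)$. There it forces $\beta_1(G)\leq3$, and if $\beta_1(G)=2$ it forces $r\leq4$. Depth $3$ is realized by the Heisenberg group. Let $F$ be the free group on two generators $x,y$. Freedman, Hain and Teichner conjectured that the remaining case does not occur, namely, that no nilpotent group $G$ satisfies
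\begin{equation}\label{eq:cond}
G/\gamma_4G\simeq F/\gamma_4F\qquad\text{and}\qquad\beta_2(G)=\beta_1(G)=2
\end{equation}
(see \cite{FHT}; we follow the formulation in \cite[\S~3]{H2}).

Balanced nilpotent groups have since been studied by J.A.~Hillman (see \cite{H1,H2}), and filiform Lie algebras with $\beta_1=\beta_2=2$ by D.~Burde (see \cite{burde}). Their non-abelian examples have a relation of depth $3$. The conjecture is recorded as open in \cite[\S~3]{H2}, where it is shown that for a nilpotent group satisfying \eqref{eq:cond} the quotient $\gamma_4G/\gamma_5G$ has rank $1$.

Our main result is that the conjecture is false.

\begin{thm}\label{thm:main}
Let $m\geq2$. The Lie algebra over $\Q$ with presentation
\begin{equation}\label{eq:pres}
\left\langle\:x,y\:\mid\:(\ad x)^3y=(\ad[x,y])^my,\ \ (\ad y)^3x=0\:\right\rangle
\end{equation}
has a largest nilpotent quotient $\fg_m$. This is the Mal'cev Lie algebra of a $2$-generated torsion-free nilpotent group $G_m$ with the following properties.
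\begin{itemize}
\item[(i)] $G_m/\gamma_4G_m\simeq F/\gamma_4F$.
\item[(ii)] $\beta_1(G_m)=\beta_2(G_m)=2$.
\item[(iii)] $G_m$ has Hirsch length $3m+8$ and class $2m+5$, and its derived length tends to infinity with $m$.
\end{itemize}
\end{thm}

For $\beta_1=2$ and $r=4$ the right-hand side of \eqref{eq:FHT} is $27/16$, so the groups $G_m$ have the least second Betti number that the inequality allows. In topological terms one has the following.

\begin{cor}\label{cor:nil}
For every $m\geq2$ there is a closed nilmanifold of dimension $3m+8$ with $\beta_1=\beta_2=2$ on which all cup products and all triple Massey products of real cohomology classes of degree $1$ vanish.
\end{cor}

The initial forms of the relations \eqref{eq:pres} are the Serre relations of the affine Kac-Moody algebra of type $A_1^{(1)}$, and by themselves they define an infinite-dimensional loop algebra. The extra term deforms this algebra consistently up to degree $2m+5$. In the next degree one instance of the Jacobi identity fails, and this forces the lower central series to stop. A collapse of this kind goes back to J.~Mennicke's finite groups, whose relations are twisted versions of those of $\Z^3$ (see \cite{mennicke}). Deformations of the positive parts of affine Kac-Moody algebras were studied by A.~Fialowski (see \cite{fialowski}). Here we need an infinitesimal change of the relations which does {\sl not} come from a deformation.

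Next, we show that $G_2$ is as small as possible, and that its behaviour is the typical one.

\begin{thm}\label{thm:generic}
\begin{itemize}
\item[(i)] Every nilpotent group satisfying \eqref{eq:cond} has Hirsch length at least $14$.
\item[(ii)] There is a non-zero polynomial function $\Delta$ in the Mal'cev coordinates of $(\gamma_4F/\gamma_{11}F)^2$ with the following property. If $u,v\in\gamma_4F$ and $\Delta(u,v)\neq0$, then the group $\langle\,x,y\mid u,v\,\rangle$ has a largest torsion-free nilpotent quotient, which has Hirsch length $14$ and satisfies \eqref{eq:cond}.
\end{itemize}
\end{thm}

Inequality \eqref{eq:FHT} is modelled on the Golod-Shafarevich inequality for finite $p$-groups, where depth is measured by the Zassenhaus filtration $(D_n)$ of a free pro-$p$ group (see \cite[\S~7.7]{koch}). That inequality shows that a pro-$p$ group with two generators and two relations lying in $D_5$ is infinite. One cannot replace $D_5$ by $D_4$.

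\begin{thm}\label{thm:p}
Let $m\geq2$. For every sufficiently large prime $p$ and every $a\geq1$ there is a finite $p$-group, of class at least $2m+5$ and with abelianization $(\Z/p^a)^2$, which has a pro-$p$ presentation with two generators and two relations lying in $D_4$.
\end{thm}

The conjecture concerns rational Betti numbers, and we do not claim that the groups $G_m$ have two defining relations as abstract groups (cf. Remark~\ref{rem:hillman}). Our construction inverts $2$ and $3$ in an essential way, and so we ask the following.

\begin{question}
\begin{enumerate}
\item Is there a nilpotent group $G$ such that $G/\gamma_4G\simeq F/\gamma_4F$ and $\rmH_2(G,\Z)\simeq\Z^2$?
\item Does Theorem~\ref{thm:p} hold for every prime $p$?
\end{enumerate}
\end{question}

\section{Lie algebras with two relations}\label{sec:prelim}

\subsection{Presentations and homology}

Let $\K$ be a field of characteristic $0$, and let $\ff=\bigoplus_{n\geq1}\ff_n$ be the free Lie algebra over $\K$ on $x,y$. The spaces $\ff_1,\ff_2,\ff_3,\ff_4$ have dimensions $2,1,2,3$. For a Lie algebra $\fg$ we put $\gr\fg=\bigoplus_n\gamma_n\fg/\gamma_{n+1}\fg$. For $r_1,r_2\in\gamma_4\ff$ we put
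\[
\fp(r_1,r_2)=\ff/(r_1,r_2).
\]
Recall Hopf's formula: if $I\subseteq\gamma_2\ff$ is an ideal, then $\rmH_2(\ff/I)\simeq I/[\ff,I]$.

\begin{lem}\label{lem:hopf}
\begin{itemize}
\item[(i)] Let $r_1,r_2\in\gamma_4\ff$ be linearly independent modulo $\gamma_5\ff$, and put $\fp=\fp(r_1,r_2)$. If $\gamma_n\fp=\gamma_{n+1}\fp$ for some $n\geq4$, then $\fg=\fp/\gamma_n\fp$ is the largest nilpotent quotient of $\fp$. It satisfies $\fg/\gamma_4\fg\simeq\ff/\gamma_4\ff$ and $\dim\rmH_2(\fg)=2$.
\item[(ii)] Conversely, every nilpotent Lie algebra $\fg$ with these two properties is isomorphic to $\fp/\gamma_n\fp$ for all large $n$, where $\fp=\fp(r_1,r_2)$ for suitable $r_1,r_2\in\gamma_4\ff$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The lower central series of $\fp$ is constant from the $n$-th term on. The kernel of $\ff\to\fg$ is
\[
I=(r_1,r_2)+\gamma_n\ff=(r_1,r_2)+\gamma_{n+1}\ff\subseteq\gamma_4\ff .
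\]
Since $\gamma_{n+1}\ff\subseteq[\ff,I]\subseteq\gamma_5\ff$, the elements $r_1,r_2$ form a basis of $I/[\ff,I]$.

(ii) Write $\fg=\ff/I$ with $I\subseteq\gamma_4\ff$, and let $r_1,r_2$ lift a basis of $I/[\ff,I]$. Iterating the equality $I=(r_1,r_2)+[\ff,I]$ gives $I\subseteq(r_1,r_2)+\gamma_n\ff$ for all $n$. Equality holds as soon as $\gamma_n\fg=0$.
\end{proof}

\subsection{Nilpotent groups}

We use the following standard facts. For (a) and (c), which are the correspondences of Mal'cev and Lazard, see \cite[Ch.~9--10]{khukhro}. Statement (b) is Nomizu's theorem \cite{nomizu}.

\begin{fact}\label{fact}
\begin{itemize}
\item[(a)] A finitely generated nilpotent group $G$ has a Mal'cev Lie algebra $\fg$ over $\Q$, of dimension $h(G)$. That of $G/\gamma_nG$ is $\fg/\gamma_n\fg$, that of $F/\gamma_nF$ is $\ff/\gamma_n\ff$, and imposing a relation $u$ amounts to factoring out the ideal generated by $\log u$. A finite generating set of a nilpotent Lie algebra $\fg$ over $\Q$ generates, under the Campbell-Hausdorff product, a torsion-free nilpotent group with Mal'cev Lie algebra $\fg$. This group has the same class and derived length as $\fg$.
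\item[(b)] One has $\beta_i(G)=\dim\rmH_i(\fg)$. If $G$ is torsion-free, then it is the fundamental group of a closed nilmanifold of dimension $h(G)$, whose de Rham algebra is quasi-isomorphic to the cochain algebra of $\fg\otimes\R$.
\item[(c)] Let $\hat F$ be the free pro-$p$ group on $x,y$, and let $\ff_{\Z_p}$ be the free Lie algebra over $\Z_p$ on $x,y$. If $p>N$, then the Campbell-Hausdorff product identifies $\ff_{\Z_p}/\gamma_{N+1}\ff_{\Z_p}$ with $\hat F/\gamma_{N+1}\hat F$. Ideals correspond to closed normal subgroups, multiples correspond to powers, and the two lower central series coincide.
\end{itemize}
\end{fact}

\begin{lem}\label{lem:transfer}
Let $G$ be a $2$-generated nilpotent group whose Mal'cev Lie algebra $\fg$ satisfies $\fg/\gamma_4\fg\simeq\ff/\gamma_4\ff$ and $\dim\rmH_2(\fg)=2$. Then $G$ satisfies \eqref{eq:cond}.
\end{lem}

\begin{proof}
There is an epimorphism $F/\gamma_4F\to G/\gamma_4G$, and both groups have Hirsch length $5$. Its kernel is therefore finite, and hence trivial, as $F/\gamma_4F$ is torsion-free. The Betti numbers are given by Fact~\ref{fact}--(b).
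\end{proof}

\subsection{The loop algebra}

Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2(\K)$. Let $\fn\subseteq\mathfrak{sl}_2(\K[t])$ be the graded Lie algebra with basis
\[
e_i=e\,t^i,\quad f_i=f\,t^i\quad(i\geq1\text{ odd}),\qquad h_k=h\,t^k\quad(k\geq2\text{ even}).
\]
Thus $[e_i,e_j]=0$, and
\begin{equation}\label{eq:loop}
\begin{gathered}
{[e_i,f_j]}=h_{i+j},\qquad[h_k,e_i]=2e_{i+k},\qquad[h_k,f_i]=-2f_{i+k},\\
[f_i,f_j]=[h_k,h_l]=0.
\end{gathered}
\end{equation}
Put
\[
s_1=(\ad x)^3y,\qquad s_2=(\ad y)^3x.
\]
The following is a special case of the Gabber-Kac theorem (cf. \cite{GK}). We include a direct proof.

\begin{prop}\label{prop:serre}
The assignment $x\mapsto e_1$, $y\mapsto f_1$ induces an isomorphism $\fp(s_1,s_2)\simeq\fn$.
\end{prop}

\begin{proof}
By \eqref{eq:loop}, the elements $e_1,f_1$ generate $\fn$. Comparing dimensions, the kernel of $\ff\to\fn$ is zero in degrees at most $3$, and it has basis $s_1,s_2$ in degree $4$. By Hopf's formula it remains to show that every homogeneous $2$-cocycle $\omega$ on $\fn$ of degree $n\geq5$ is a coboundary. For a triple $(u,v,w)$ the cocycle identity reads
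\[
\omega(u,[v,w])=\omega([u,v],w)+\omega(v,[u,w]).
\]

Suppose that $n$ is odd. For odd $i\leq n-2$, the triple $(e_1,e_i,f_{n-1-i})$ gives $\omega(e_1,h_{n-1})=\omega(e_i,h_{n-i})$. Likewise $\omega(f_i,h_{n-i})$ does not depend on $i$. Hence $\omega$ is a coboundary.

Suppose that $n$ is even, and put
\[
a_i=\omega(e_i,e_{n-i}),\qquad b_i=\omega(e_i,f_{n-i}),\qquad d_k=\omega(h_k,h_{n-k}).
\]
For $i+j+k=n$, the triple $(h_k,e_i,e_j)$ gives $a_{i+k}=-a_i$. So any two of the $n/2\geq3$ numbers $a_i$ are opposite, and they all vanish. Likewise $\omega(f_i,f_{n-i})=0$. The triple $(h_k,e_i,f_j)$ gives $d_k=2(b_{i+k}-b_i)$. Thus the $b_i$ form an arithmetic progression, and $d_k=kd_2/2$. Since $0=d_2+d_{n-2}=nd_2/2$, all $d_k$ vanish and the $b_i$ are equal. Again $\omega$ is a coboundary.
\end{proof}

\begin{rem}\label{rem:gr}
If $r_i\equiv s_i\bmod\gamma_5\ff$ for $i=1,2$, then $\gr\fp(r_1,r_2)$ is generated by $x,y$, and it satisfies the relations $s_1,s_2$. Hence there is a canonical epimorphism of graded Lie algebras $\fn\to\gr\fp(r_1,r_2)$.
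\end{rem}

\section{Twisted Serre relations}\label{sec:twist}

In this section $\K=\Q$. We fix $m\geq2$ and put
\[
c=2m+5,\qquad s=c-8=2m-3\geq1,\qquad\lambda=(-2)^{m-1}.
\]
Let $\chi\colon\Z\to\{0,1,-1\}$ be given by $\chi(n)\equiv n\bmod3$. It is an odd function, and its values on a complete set of residues modulo $3$ add up to $0$.

\subsection{The Lie algebras $\fg_m$}

\begin{defin}\label{def:g}
Let $\fg_m$ be the vector space with basis $e_i,f_i$ ($1\leq i\leq c$, $i$ odd) and $h_k$ ($2\leq k<c$, $k$ even). Symbols with index larger than $c$ are understood to be $0$. We endow $\fg_m$ with the alternating bracket given by \eqref{eq:loop} and by
\begin{equation}\label{eq:twist}
[e_i,e_j]=\lambda\,\chi(i-j)\,f_{i+j+s}.
\end{equation}
\end{defin}

The dimension of $\fg_m$ is $2(m+3)+(m+2)=3m+8$. The right-hand side of \eqref{eq:twist} vanishes unless $i+j\leq8$. So, up to antisymmetry, the only non-zero brackets of this form are
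\begin{equation}\label{eq:three}
[e_1,e_3]=\lambda f_{c-4},\qquad[e_5,e_1]=\lambda f_{c-2},\qquad[e_3,e_5]=\lambda f_c .
\end{equation}

\begin{prop}\label{prop:lie}
With this bracket $\fg_m$ is a nilpotent Lie algebra of class $c$, generated by $x=e_1$ and $y=f_1$. The ideal $\gamma_n\fg_m$ is spanned by the basis elements of index at least $n$, and $\gr\fg_m=\fn/\gamma_{c+1}\fn$. Moreover, $x$ and $y$ satisfy the relations \eqref{eq:pres}.
\end{prop}

\begin{proof}
It suffices to check the Jacobi identity on triples of distinct basis elements. If at most one of them is of the form $e_i$, then \eqref{eq:twist} is not involved, and the identity follows from the one in $\fn$. We have three further cases, in each of which $i\neq j$.

\medskip
\noindent{\sl Case (1).} For a triple $(e_i,e_j,f_l)$, the term $[[e_i,e_j],f_l]$ is zero both in $\fg_m$ and in $\fn$. The other two terms do not involve \eqref{eq:twist}.

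\medskip
\noindent{\sl Case (2).} For a triple $(h_k,e_i,e_j)$ one has
\begin{multline*}
[[h_k,e_i],e_j]+[e_i,[h_k,e_j]]-[h_k,[e_i,e_j]]\\
=2\lambda\bigl(\chi(i-j+k)+\chi(i-j-k)+\chi(i-j)\bigr)f_{i+j+k+s}.
\end{multline*}
If $i+j+k>8$, then $f_{i+j+k+s}=0$. Otherwise $k\in\{2,4\}$, as $i+j\geq4$. Then the three arguments of $\chi$ are distinct modulo $3$, and the coefficient vanishes.

\medskip
\noindent{\sl Case (3).} For a triple $(e_i,e_j,e_l)$, all three terms are multiples of $h_{i+j+l+s}$. This is zero, as $i+j+l\geq1+3+5=9$.

\medskip
Thus $\fg_m$ is a Lie algebra. Filter it by the spans of the basis elements of index at least $n$. As $s\geq1$, this is a Lie filtration whose associated graded algebra is $\fn/\gamma_{c+1}\fn$. The latter is generated in degree $1$. Hence $x,y$ generate $\fg_m$, and the filtration is the lower central series. Finally, $[x,y]=h_2$, and
\[
(\ad x)^3y=-2[e_1,e_3]=(-2)^mf_{2m+1}=(\ad h_2)^my,
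\]
while $(\ad y)^3x=-2[f_1,f_3]=0$.
\end{proof}

\subsection{The lower central series stops}

Put
\[
r_1=s_1-(\ad[x,y])^my,\qquad r_2=s_2,\qquad\fp_m=\fp(r_1,r_2),
\]
so that $\fp_m$ is the Lie algebra \eqref{eq:pres}. Since $2m+1\geq5$, one has $r_i\equiv s_i\bmod\gamma_5\ff$.

\begin{prop}\label{prop:collapse}
One has $\fp_m/\gamma_{c+1}\fp_m\simeq\fg_m$ and $\gamma_{c+1}\fp_m=\gamma_{c+2}\fp_m$.
\end{prop}

\begin{proof}
By Remark~\ref{rem:gr} and Proposition~\ref{prop:lie} there are epimorphisms
\[
\fn\longrightarrow\gr\fp_m\longrightarrow\gr\fg_m=\fn/\gamma_{c+1}\fn,
\]
whose composite is the canonical projection. So both are bijective in degrees at most $c$, and this proves the first claim.

Therefore $E=\fp_m/\gamma_{c+2}\fp_m$ is a central extension of $\fg_m$. Its kernel $\gamma_{c+1}E$ is spanned by the image $z$ of $h_{c+1}\in\fn$, as $c+1$ is even. Choose lifts $\tilde e_i,\tilde f_i\in\gamma_iE$ of the elements $e_i,f_i\in\fg_m$. If $i+j=c+1$, then $[\tilde e_i,\tilde f_j]$ may be computed in $\gr\fp_m$, and it is equal to $z$. The equalities \eqref{eq:three} hold for the lifts modulo the centre of $E$. Hence the Jacobi identity in $E$ gives
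\[
\begin{split}
0&=[\tilde e_1,[\tilde e_3,\tilde e_5]]+[\tilde e_3,[\tilde e_5,\tilde e_1]]+[\tilde e_5,[\tilde e_1,\tilde e_3]]\\
&=\lambda\bigl([\tilde e_1,\tilde f_c]+[\tilde e_3,\tilde f_{c-2}]+[\tilde e_5,\tilde f_{c-4}]\bigr)=3\lambda z .
\end{split}
\]
Thus $z=0$, which is the second claim.
\end{proof}

\begin{exam}\label{ex:14}
For $m=2$ the relations are
\[
[x,[x,[x,y]]]=[[x,y],[[x,y],y]],\qquad[y,[y,[y,x]]]=0.
\]
The lower central quotients of $\fg_2$ have dimensions $2,1,2,1,2,1,2,1,2$, and $\dim\fg_2=14$.
\end{exam}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:collapse} and Lemma~\ref{lem:hopf}--(i), $\fg_m$ is the largest nilpotent quotient of \eqref{eq:pres}, and it satisfies $\fg_m/\gamma_4\fg_m\simeq\ff/\gamma_4\ff$ and $\dim\rmH_2(\fg_m)=2$. Let $G_m$ be the group generated by $x,y\in\fg_m$ under the Campbell-Hausdorff product. Statements (i) and (ii) follow from Lemma~\ref{lem:transfer}. The Hirsch length and the class are given by Fact~\ref{fact}--(a) and Proposition~\ref{prop:lie}.

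The derived length of $\fg_m$ is at least that of $\gr\fg_m=\fn/\gamma_{2m+6}\fn$, which is non-decreasing in $m$. If it were bounded, then $\fn$ would be solvable. This is impossible, since evaluation at $t=1$ maps $\fn$ onto $\mathfrak{sl}_2(\Q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
Take the nilmanifold with fundamental group $G_m$. By Fact~\ref{fact}--(b) we may compute in $\fg=\fg_m\otimes\R$. Write $\fg=\ff/I$ with $\K=\R$, and let $\mathfrak{h}=\ff/\gamma_3\ff$ be the Heisenberg algebra. The projection $\fg\to\mathfrak{h}$ induces an isomorphism on $\rmH^1$. Cup products of degree $1$ classes vanish for $\mathfrak{h}$, and hence for $\fg$. So triple Massey products of such classes are defined and have no indeterminacy, and they lie in the image of $\rmH^2(\mathfrak{h})\to\rmH^2(\fg)$. This map is dual to $I/[\ff,I]\to\gamma_3\ff/\gamma_4\ff$, which is zero as $I\subseteq\gamma_4\ff$.
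\end{proof}

\section{Generic relations of depth four}\label{sec:generic}

\subsection{A lower bound}

We first show that no perturbation of the Serre relations has an effect before degree $10$. The proof is the counting argument behind the Golod-Shafarevich inequality, in the form given by E.B.~Vinberg (cf. \cite{vinberg}), with one additional step in degree $9$.

\begin{lem}\label{lem:nine}
Suppose that $r_i\equiv s_i\bmod\gamma_5\ff$ for $i=1,2$, and put $\fp=\fp(r_1,r_2)$. Then $\fn\to\gr\fp$ is bijective in degrees at most $9$. In particular, $\dim\fp/\gamma_{10}\fp=14$.
\end{lem}

\begin{proof}
Let $U=\K\langle x,y\rangle/(r_1,r_2)$ be the enveloping algebra of $\fp$, with augmentation ideal $\fm$. Put $d_n=\dim U/\fm^n$, where $\fm^n=U$ for $n\leq0$. By Proposition~\ref{prop:serre}, there is an epimorphism $U(\fn)\to\gr U=\bigoplus_n\fm^n/\fm^{n+1}$. Its restriction to $\fn$ factors through $\gr\fp$, so it suffices to show that it is bijective in degrees at most $9$.

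Write $r_i=a_ix+b_iy$ in $\K\langle x,y\rangle$. All terms of $a_i$ and $b_i$ have degree at least $3$. The left $U$-module $\fm$ has generators $x,y$ and defining relations $(a_1,b_1)$ and $(a_2,b_2)$. Reducing this presentation modulo $\fm^n$ gives an exact sequence
\[
(U/\fm^{n-3})^2\overset{\partial_n}{\longrightarrow}(U/\fm^n)^2\longrightarrow\fm/\fm^{n+1}\longrightarrow0,
\]
where $\partial_n(\alpha_1,\alpha_2)=\sum_i\alpha_i(a_i,b_i)$. Hence
\begin{equation}\label{eq:count}
d_{n+1}=1+2d_n-2d_{n-3}+\dim\ker\partial_n\qquad(n\geq0).
\end{equation}

Let $d_n^0$ and $\partial_n^0$ be the corresponding objects for $U(\fn)$, i.e., for $r_i=s_i$. Then $d_n\leq d_n^0$ for all $n$. By the Poincar\'e-Birkhoff-Witt theorem and Gauss's identity, the Hilbert series $H(t)$ of $U(\fn)$ satisfies
\[
H(t)^{-1}=\prod_{k\geq1}(1-t^{2k-1})^2(1-t^{2k})=1-2t+2t^4-2t^9+2t^{16}-\cdots.
\]
Therefore \eqref{eq:count} yields
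\[
\sum_{n\geq0}\dim(\ker\partial_n^0)\,t^n=\frac{(1-2t+2t^4)H(t)-1}{1-t}=2t^9+\cdots.
\]
So $\partial_n^0$ is injective for $n\leq8$, and $\dim\ker\partial_9^0=2$. These maps are homogeneous, and thus the injectivity of $\partial_8^0$ shows that $\ker\partial_9^0$ lies in degree $5$.

By \eqref{eq:count} and induction, $d_{n+1}=d_{n+1}^0$ for $n\leq8$. Thus $U(\fn)\to\gr U$ is bijective in degrees at most $8$. Consequently the restriction
\[
\partial_9\colon(\fm^5/\fm^6)^2\longrightarrow(\fm^8/\fm^9)^2
\]
is identified with the degree $5$ part of $\partial_9^0$, and $\dim\ker\partial_9\geq2$. Now \eqref{eq:count} gives $d_{10}\geq d_{10}^0$, and hence equality.
\end{proof}

\begin{rem}\label{rem:semi}
For $n\geq4$, let $\delta_n(r_1,r_2)$ be the dimension of $\fp/\gamma_n\fp$, where $\fp=\fp(r_1,r_2)$. The image of the ideal $(r_1,r_2)$ in $\ff/\gamma_n\ff$ is spanned by finitely many iterated brackets of $r_1,r_2$ with $x,y$. So $\delta_n$ is the corank of a matrix whose entries are linear forms, with rational coefficients, on $(\gamma_4\ff/\gamma_n\ff)^2$. In particular, $\delta_n$ is unchanged by extending $\K$, and for every $d$ the set $\{\delta_n\leq d\}$ is Zariski open.
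\end{rem}

\begin{prop}\label{prop:14}
For all $r_1,r_2\in\gamma_4\ff$ one has $\delta_{10}(r_1,r_2)\geq14$.
\end{prop}

\begin{proof}
We may assume that $\K$ is algebraically closed. The map $vw\mapsto[v,[w,[x,y]]]$ is an isomorphism $\mathrm{Sym}^2\ff_1\to\ff_4$, which is $\mathrm{GL}_2(\K)$-equivariant up to the determinant. Hence planes in $\ff_4$ correspond, by taking annihilators, to non-zero symmetric bilinear forms on $\ff_1$ up to scalars. The plane spanned by $s_1,s_2$ corresponds to the non-degenerate form for which $x$ and $y$ are isotropic. Thus its $\mathrm{GL}_2(\K)$-orbit is open.

It follows that every pair $(r_1,r_2)$ in a non-empty open subset of $(\gamma_4\ff/\gamma_{10}\ff)^2$ can be brought to the form $r_i\equiv s_i\bmod\gamma_5\ff$ by invertible linear changes of the generators and of the relations. On this subset $\delta_{10}=14$, by Lemma~\ref{lem:nine}. The open set $\{\delta_{10}\leq13\}$ does not meet it, and is therefore empty.
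\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\K=\Q$. A nilpotent group $G$ satisfying \eqref{eq:cond} is $2$-generated, and Lemma~\ref{lem:hopf}--(ii) applies to its Mal'cev Lie algebra $\fg$. By Proposition~\ref{prop:14}, $h(G)\geq\dim\fg/\gamma_{10}\fg\geq14$. This proves (i).

Let $\Omega\subseteq(\gamma_4\ff/\gamma_{11}\ff)^2$ be the set of pairs which are linearly independent modulo $\gamma_5\ff$ and satisfy $\delta_{11}\leq14$. It is open by Remark~\ref{rem:semi}. It contains the relations of Example~\ref{ex:14}, by Proposition~\ref{prop:collapse}. Let $\Delta$ be a non-zero polynomial which vanishes outside $\Omega$. The logarithm maps $\gamma_4F/\gamma_{11}F$ polynomially onto a Zariski dense subset of $\gamma_4\ff/\gamma_{11}\ff$, so $\Delta$ defines a non-zero polynomial function on $(\gamma_4F/\gamma_{11}F)^2$.

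Suppose that $\Delta(u,v)\neq0$, and put $\Gamma=\langle\,x,y\mid u,v\,\rangle$. Let $r_1,r_2\in\gamma_4\ff$ represent $\log u,\log v$ modulo $\gamma_{11}\ff$, and put $\fp=\fp(r_1,r_2)$. Then $\fp/\gamma_{11}\fp$ is the Mal'cev Lie algebra of $\Gamma/\gamma_{11}\Gamma$. By Proposition~\ref{prop:14},
\[
14\leq\delta_{10}(r_1,r_2)\leq\delta_{11}(r_1,r_2)\leq14,
\]
so that $\gamma_{10}\fp=\gamma_{11}\fp$. Hence $\gamma_{10}\Gamma/\gamma_{11}\Gamma$ is finite, and so are all subsequent lower central quotients. Therefore the quotient of $\Gamma/\gamma_{10}\Gamma$ by its torsion subgroup is the largest torsion-free nilpotent quotient of $\Gamma$. It has Hirsch length $14$, and it satisfies \eqref{eq:cond} by Lemma~\ref{lem:hopf}--(i) and Lemma~\ref{lem:transfer}.
\end{proof}

\begin{rem}\label{rem:hillman}
In \cite[Thm.~4]{H2} it is stated that a group $\Gamma=\langle\,x,y\mid u,v\,\rangle$ with $u,v\in\gamma_4F$ is never itself nilpotent. Our results neither use nor contradict this statement. However, the proof given there bounds by $2(k-3)$ the rank of the subgroup of $\gamma_kF/\gamma_{k+1}F$ defined by the relations. That estimate does not hold in general: for $\Delta(u,v)\neq0$ and $k=10$ this subgroup has finite index, and thus rank $99$.
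\end{rem}

\section{Finite $p$-groups}\label{sec:p}

We keep $m$, $c$ and $r_1,r_2$ as in \S~\ref{sec:twist}. Note that $r_1,r_2$ have integer coefficients. Let $\fL$ be the Lie algebra over the polynomial ring $\Z[\tau]$ with presentation
\[
\fL=\left\langle\:x,y\:\mid\:r_1=\tau x,\ \ r_2=\tau y\:\right\rangle.
\]
For a commutative $\Z[\tau]$-algebra $B$ we write $\fL_B=B\otimes_{\Z[\tau]}\fL$.

\subsection{A family of Lie algebras}

\begin{lem}\label{lem:ss}
Let $\fs$ be a finite-dimensional semisimple Lie algebra over a field of characteristic $0$, and let $y\in\fs$. If $y\in(\ad y)^3\fs$, then $y=0$.
\end{lem}

\begin{proof}
One has $y=[y,w]$ for some $w\in\fs$, so $\ad y$ is nilpotent. If $y\neq0$, then by the Jacobson-Morozov theorem $y$ is a nilpotent element of a subalgebra $\mathfrak{a}\simeq\mathfrak{sl}_2$. By complete reducibility there is an $\mathfrak{a}$-equivariant projection $\fs\to\mathfrak{a}$. Applying it gives $y\in(\ad y)^3\mathfrak{a}=0$, a contradiction.
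\end{proof}

\begin{prop}\label{prop:family}
There is $N>c$ such that the $\Z[\tau]$-module $M=\gamma_N\fL/\gamma_{N+1}\fL$ has finite quotient $M/\tau M$.
\end{prop}

\begin{proof}
Put $R=\Q[\![\tau]\!]$, $L_n=\fL_R/\gamma_n\fL_R$ and $D=\dim\fg_m$. Since $\tau x,\tau y\in\gamma_2\fL_R$, every lower central quotient of $\fL_R$ is killed by $\tau$. Thus $L_n$ is an $R$-module of finite length. By Proposition~\ref{prop:collapse}, $L_n/\tau L_n=\fp_m/\gamma_n\fp_m$ is a quotient of $\fg_m$.

Choose $D$ Lie polynomials in $x,y$ which represent a basis of $\fg_m$. By Nakayama's lemma they define compatible epimorphisms $R^D\to L_n$. As $R^D$ is linearly compact, the induced map
\[
R^D\longrightarrow L=\varprojlim_nL_n
\]
is surjective too. Hence $L[1/\tau]$ is a finite-dimensional Lie algebra over $\Q(\!(\tau)\!)$, generated by $x,y$. It is perfect, as $x=\tau^{-1}r_1$ and $y=\tau^{-1}r_2$. In its largest semisimple quotient one has $y=\tau^{-1}(\ad y)^3x$, so $y=0$ by Lemma~\ref{lem:ss}. That quotient is then generated by $x$, and so it is zero. Thus $L[1/\tau]$ is both perfect and solvable, i.e., $L[1/\tau]=0$.

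Therefore $L$ has finite length, and the lengths of its quotients $L_n$ are bounded. So $\gamma_N\fL_R=\gamma_{N+1}\fL_R$ for some $N>c$. Since $R$ is flat over $\Z[\tau]$, this means that $R\otimes_{\Z[\tau]}M=0$. Reducing modulo $\tau$ gives $\Q\otimes(M/\tau M)=0$. As $M/\tau M$ is a finitely generated abelian group, it is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:p}}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $N$ and $M$ be as in Proposition~\ref{prop:family}, and let $p>N$ be a prime which does not divide $|M/\tau M|$. Consider $B=\Z_p$ as a $\Z[\tau]$-algebra via $\tau\mapsto p^a$. The reduction of $B\otimes_{\Z[\tau]}M$ modulo $p$ is $M/(p,\tau)M=0$, so $B\otimes_{\Z[\tau]}M=0$ by Nakayama's lemma. This module maps onto $\gamma_N\fL_B/\gamma_{N+1}\fL_B$. Hence the Lie algebra $P=\fL_B/\gamma_{N+1}\fL_B$ satisfies $\gamma_NP=0$. Its abelianization is $(\Z/p^a)^2$, and so $P$ is finite.

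The structure constants of $\fg_m$ are integers. Reducing them modulo the odd prime $p$ gives a Lie algebra of class $c$ over $\F_p$, generated by $x,y$, in which $r_1=r_2=0$. It is a quotient of $P$, so $P$ has class at least $c=2m+5$.

By Fact~\ref{fact}--(c), there are $u,v\in\hat F$ whose images in $\hat F/\gamma_{N+1}\hat F$ correspond to $r_1-p^ax$ and $r_2-p^ay$. They lie in $\hat F^p\cdot\gamma_4\hat F$, which is $D_4$ since $p\geq5$. Let $G$ be the pro-$p$ group with generators $x,y$ and relations $u,v$. Then $G/\gamma_{N+1}G$ corresponds to $P$, and thus $\gamma_NG=\gamma_{N+1}G$. As $G$ is pro-nilpotent, $\gamma_NG=\{1\}$. Therefore $G$ is the finite $p$-group corresponding to $P$, and it has the required class and abelianization.
\end{proof}

\begin{thebibliography}{99}

\bibitem{burde} D.~Burde, \emph{Affine cohomology classes for filiform Lie algebras}, Contemp. Math. \textbf{262} (2000), 159--170.

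\bibitem{fialowski} A.~Fialowski, \emph{Deformations of nilpotent Kac-Moody algebras}, Studia Sci. Math. Hungar. \textbf{19} (1984), 465--483.

\bibitem{FHT} M.~Freedman, R.~Hain and P.~Teichner, \emph{Betti number estimates for nilpotent groups}, in: Fields Medallists' Lectures, World Scientific, 1997, 413--434.

\bibitem{GK} O.~Gabber and V.G.~Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. \textbf{5} (1981), 185--189.

\bibitem{H1} J.A.~Hillman, \emph{Nilpotent groups with balanced presentations}, J. Group Theory \textbf{25} (2022), 713--726.

\bibitem{H2} J.A.~Hillman, \emph{Virtually solvable groups with balanced presentations}, preprint (2026), arXiv:2611.21875.

\bibitem{khukhro} E.I.~Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem{koch} H.~Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

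\bibitem{LM} A.~Lubotzky and A.R.~Magid, \emph{Cohomology, Poincar\'e series, and group algebras of unipotent groups}, Amer. J. Math. \textbf{107} (1985), 531--553.

\bibitem{mennicke} J.~Mennicke, \emph{Einige endliche Gruppen mit drei Erzeugenden und drei Relationen}, Arch. Math. \textbf{10} (1959), 409--418.

\bibitem{nomizu} K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954), 531--538.

\bibitem{vinberg} E.B.~Vinberg, \emph{On the theorem concerning the infinite-dimensionality of an associative algebra}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{29} (1965), 209--214.

\end{thebibliography}

\end{document}
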